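\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\newcommand{\Es}{\mathcal{E}}

\title{Exceptional Jordan algebras of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersson and Slin'ko asked for the smallest dimension of an exceptional Jordan algebra. In characteristic zero, this number was known to lie between $6$ and $27$. We construct an exceptional Jordan algebra of dimension $12$ and prove that all Jordan algebras of dimension $\leq7$ are special.

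Our example satisfies $J^6=0$, and $6$ is the lowest nilpotency index at which exceptional algebras occur. For algebras with $J^6=0$ we solve the problem completely: the smallest dimension is $12$. For arbitrary algebras, the dimensions $8,\ldots,11$ remain open.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $\neq2$. A {\em Jordan algebra} is a commutative $K$-algebra, not necessarily unital, in which $(a^2b)a=a^2(ba)$. An associative algebra $A$ becomes a Jordan algebra $A^+$ under the product $a\circ b=(ab+ba)/2$. A Jordan algebra is {\em special} when it embeds into some $A^+$ and {\em exceptional} otherwise. This paper concerns the following problem from the Dniester Notebook \cite{DN}.

\begin{que}[Petersson, Slin'ko]\label{que:main}
What is the minimal dimension $d$ of an exceptional Jordan algebra?
\end{que}

The Albert algebra shows that $d\leq27$, and we know of no better upper bound in the literature. Lower bounds have come from classifications. Wesseler \cite{W} showed that unital Jordan algebras of dimension $\leq6$ are special (see \cite[\S1]{M1}), so that $d\geq6$. In another direction, write $J^n$ for the span of all products of at least $n$ elements of $J$. Then the following is known.

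\begin{thm}[Slin'ko \cite{Sl}]
Every Jordan algebra with $J^5=0$ is special, and there are exceptional Jordan algebras with $J^6=0$.
\end{thm}

Exceptional algebras with $J^6=0$ arise from Cohn's study of quotients of special algebras \cite{C}. We find their minimal dimension and improve both bounds on $d$.

\subsection{Results}

\subsubsection*{A small exceptional algebra}
Section~\ref{sec:example} gives the multiplication table of the following algebra.

\begin{thm}\label{thm:example}
Over every field of characteristic $\neq2$, there is an exceptional Jordan algebra $\Es$ of dimension $12$ with $\Es^6=0$.
\end{thm}

\subsubsection*{Algebras with $J^6=0$}
The example is optimal in this class.

\begin{thm}\label{thm:index6}
In characteristic $0$, every Jordan algebra $J$ with $J^6=0$ and $\dim J\leq11$ is special.
\end{thm}

The proof uses no classification. We show that the quadrics describing the product $J/J^2\times J/J^2\to J^2/J^3$ of an exceptional algebra must have certain syzygies. These syzygies then force $J^3/J^4$ to be large.

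\subsubsection*{Arbitrary algebras}
Without any nilpotency assumption we obtain a weaker bound.

\begin{thm}\label{thm:seven}
In characteristic $0$, every Jordan algebra of dimension $\leq7$ is special. Hence $8\leq d\leq12$.
\end{thm}

So we answer Question~\ref{que:main} for algebras with $J^6=0$, but not in general. The analogous questions for superalgebras and for algebras satisfying $x^3=0$ are discussed in \cite{M2} and \cite{Z}.

\subsection{Applications}
Anquela, Cort\'es and Petersson \cite{ACP} asked whether $xy=0$ implies that the quadratic operators $U_x,U_y$ commute. Shestakov \cite{Sh} showed that it does not. We use the same relation $xy=0$, and $\Es$ is a counterexample of dimension $12$. We also find that a degeneration of a special algebra can be exceptional, already in dimension $13$. See Corollary~\ref{cor:applications}.

\subsection*{Structure of the paper}
Section~\ref{sec:basics} collects the facts about Jordan algebras that we need. Section~\ref{sec:example} constructs $\Es$. In Section~\ref{sec:obstructions}, we derive two conditions satisfied by every exceptional algebra with $J^6=0$, and in Section~\ref{sec:bounds} we turn them into dimension bounds. The main theorems are deduced in Section~\ref{sec:proofs}. Appendix~\ref{sec:idempotents} treats the small algebras that are not nilpotent.

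\section{Special Jordan algebras}\label{sec:basics}

A Jordan algebra is special as soon as one of its scalar extensions is. So outside Section~\ref{sec:example}, we assume that $K$ is algebraically closed of characteristic $0$. General references are \cite{J,ZSSS}.

Write $L_a$ for multiplication by $a$, and put $U_a:=2L_a^2-L_{a^2}$ and $D(a,b):=[L_a,L_b]$. Every $D(a,b)$ is a derivation, and the Jordan identity linearizes to
\begin{equation}\label{eq:cyclic}
D(a,bc)+D(b,ca)+D(c,ab)=0.
\end{equation}
In $A^+$ we have $4D(a,b)c=[[a,b],c]$. The multiplication algebra of a Jordan algebra is generated by the operators $L_a,L_{ab}$, where $a,b$ run through a set of generators.

\begin{de}
Let $T$ be the tensor algebra of a vector space $V$ and let $*$ be the involution that reverses words. A {\em Jordan polynomial} is an element of the subalgebra of $T^+$ generated by $1$ and $V$. The {\em standard polynomial} is $\St(x_1,x_2,x_3,x_4):=\sum_{\pi\in S_4}\sgn(\pi)x_{\pi(1)}x_{\pi(2)}x_{\pi(3)}x_{\pi(4)}$.
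\end{de}

\begin{thm}\label{thm:classical}\phantom{x}
\begin{itemize}
\item[(1)] {\rm(Shirshov--Cohn \cite{J})} A Jordan algebra generated by two elements, possibly together with a unit, is special.
\item[(2)] {\rm(Cohn \cite{C})} A $*$-invariant element in at most three variables is a Jordan polynomial. The element $\St(x_1,\ldots,x_4)$ is not. Every $*$-invariant element that is multilinear in $x_1,\ldots,x_4$ is the sum of a Jordan polynomial and a multiple of $\St(x_1,\ldots,x_4)$.
\item[(3)] {\rm(Glennie \cite{G})} The map from the free Jordan algebra on $V$ to $T^+$ is injective in degrees $\leq5$.
\end{itemize}
\end{thm}

We will prove speciality one linear form at a time.

\begin{lm}\label{lm:lift}
Let $J=F/I$ and let $\iota\colon F\to T^+$ be a morphism, where $T$ is any unital associative algebra. Suppose that for every $\lambda\in J^*$ there is a $\tilde\lambda\in T^*$ with $\tilde\lambda\circ\iota=\lambda$ and $\tilde\lambda(T\iota(I)T)=0$. Then $J$ is special.
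\end{lm}
\begin{proof}
Every $\lambda\in J^*$ factors through $J\to T/T\iota(I)T$, so this map is injective.
\end{proof}

\begin{lm}\label{lm:graded}
Let $G=\bigoplus_{i\geq1}G_i$ be a graded Jordan algebra generated by $V=G_1$.
\begin{itemize}
\item[(1)] We have $G_n=VG_{n-1}+G_2G_{n-2}$ for $n\geq3$, and $G_5=VG_4$.
\item[(2)] If $G_3=0$ and $G_4\neq0$, then $\dim G_2\geq3$.
\item[(3)] If $G_2=Kt\neq0$ and $ab=\beta(a,b)t$ for $a,b\in V$, then $(ta)b=\beta(a,b)t^2$. In particular $G_4=Kt^2$.
\item[(4)] If $G^6\neq0$, then $\dim G^2\geq5$.
\end{itemize}
\end{lm}
\begin{proof}
(1) The first claim follows from the description of the multiplication algebra. For $a,b\in V$ and $c\in G_2$, we have $c(ba^2)-b(ca^2)=D(c,b)a^2=2a(D(c,b)a)$. Hence $G_2G_3\subseteq VG_4$.

(2) Compose the product $G_2\times G_2\to G_4$ with a nonzero linear form on $G_4$. If $\dim G_2\leq2$, the resulting quadratic form on $G_2$ is a product of two nonzero linear forms. So it is nonzero on $a^2$ for general $a\in V$. But $a^2a^2=a\cdot a^3=0$.

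(3) We have $\beta(a,a)D(t,a)=D(a^2,a)=0$, and hence $D(t,a)=0$ for all $a\in V$.

(4) By (1), we have $G_6+G_7\neq0$ and $G_4\neq0$. If $G_3=0$, we are done by (2). Otherwise $\dim G^2\leq4$ forces $G_2=Kt$ and $G_5=0$. Then $G_6=Kt^3$ is spanned by an element $a^6\in VG_5=0$, and so $G_6=G_7=0$. This is a contradiction.
\end{proof}

\section{An exceptional Jordan algebra of dimension $12$}\label{sec:example}

\begin{de}
Let $\Es$ be the commutative algebra with basis $x,y,z,p,q,r,m_1,m_2,m_3,m_4,f,s$ whose nonzero products of basis elements are
\[
\begin{array}{llll}
x^2=p,&y^2=q,&yz=r,\\
yp=m_1,&xq=m_2,&xr=m_3,&zp=m_4,\\
ym_3=f,&zm_2=-2f,\\
xf=s,&rm_1=-2s,&qm_4=4s.
\end{array}
\]
\end{de}

\begin{prop}\label{prop:isJordan}
The algebra $\Es$ is a Jordan algebra.
\end{prop}
\begin{proof}
The structure constants are integers, so we may work over $\mathbb{Q}$. There it suffices to check
\[
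((uv)t)w+((vw)t)u+((wu)t)v=(uv)(tw)+(vw)(tu)+(wu)(tv)
\]
for basis elements. This identity is symmetric in $u,v,w$. The algebra is graded by the degrees in $x,y,z$. So both sides vanish unless the total degree is $xy^2z$ or $x^2y^2z$, the degrees of $f$ and $s$. This leaves twelve choices of $(t;u,v,w)$. For
\[
(y;x,y,z),\ (z;x,y,y),\ (q;x,x,z),\ (r;x,x,y),\ (x;x,z,q),\ (x;x,y,r)
\]
every term is zero. The other six are as follows.
\[
\begin{array}{l|c|c}
(t;u,v,w)&\text{left side}&\text{right side}\\\hline
(x;y,y,z)&zm_2+2ym_3&0\\
(p;y,y,z),\ (z;y,y,p),\ (y;y,z,p)&0&qm_4+2rm_1\\
(z;x,x,q)&qm_4+2x(zm_2)&0\\
(y;x,x,r)&rm_1+2x(ym_3)&0
\end{array}
\]
All entries are zero.
\end{proof}

\begin{prop}\label{prop:isExceptional}
The algebra $\Es$ is exceptional.
\end{prop}
\begin{proof}
Suppose that $\Es\subseteq A^+$. Since $x\circ y=0$, the elements $x,y$ anticommute in $A$. So $p=x^2$ commutes with $q=y^2$, and $4D(p,q)z=[[p,q],z]=0$. But $D(p,q)z=p(qz)-q(pz)=-4s\neq0$.
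\end{proof}

\section{Obstructions to speciality}\label{sec:obstructions}

In this section, $J$ is a Jordan algebra with $J^6=0$. Let $V$ be a complement of $J^2$ and write $J=F/I$, where $F=\bigoplus_{n\geq1}F_n$ is the free Jordan algebra on $V$. Then $I\subseteq F^2$. We view $F_n$ as a subspace of $T_n$ for $n\leq5$. The quadratic parts of the elements of $I$ form the space
\[
R:=\ker(S^2V\to J^2/J^3).
\]
Let $Q:=R^\perp\subseteq S^2V^*$. We define three linear maps on $S^2V\otimes\Lambda^3V$ by sending $a^2\otimes x\wedge y\wedge z$ to
\[
\St(a^2,x,y,z)\in T_5,\qquad a\otimes a\wedge x\wedge y\wedge z\in V\otimes\Lambda^4V,\qquad \sum\nolimits_{\mathrm{alt}}D(a\circ x,a\circ y)z\in F_5.
\]
Here $\sum_{\mathrm{alt}}$ is the signed sum over the permutations of $x,y,z$. We call these maps $\St$, $\partial$ and $\Phi$.

\subsection{The tetrad obstruction}

The first lemma adapts Cohn's method \cite{C} to any number of generators.

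\begin{lm}\label{lm:cycle}
Suppose that $J$ is exceptional. Then there is a $\zeta\in R\otimes\Lambda^3V$ such that $\St(\zeta)$ lies in $F_5$ and has nonzero image in $J$. Moreover $\partial\zeta=0$.
\end{lm}
\begin{proof}
Suppose that there is no such $\zeta$. Then every $\lambda\in J^*$ extends to a $*$-invariant form $\tilde\lambda$ on $T$ that vanishes on $\St(R\otimes\Lambda^3V)$ and in degrees $\geq6$. Let $k\in I$ and let $w,w'$ be words of total length $\ell$. We claim that $\tilde\lambda(wkw')=0$. This is clear for $\ell\geq4$. For $\ell\leq3$, apply Theorem~\ref{thm:classical}(2) with $k$ as one of the variables. It shows that $wkw'+(wkw')^*$ is the sum of an element coming from $I$ and a multiple of some $\St(k,x,y,z)$. The part of degree $\leq5$ of the latter lies in $\St(R\otimes\Lambda^3V)$. So the claim holds, and $J$ is special by Lemma~\ref{lm:lift}.

For $\xi\in V^*$, consider the derivation of $T$ that sends $v\in V$ to $\xi(v)1$. It maps $F_5$ into $F_4$. Since $\St$ vanishes when one of its arguments is $1$, it maps $\St(a^2,x,y,z)$ to $2\xi(a)\St(a,x,y,z)$. The map $\St\colon\Lambda^4V\to T_4/F_4$ is injective by Theorem~\ref{thm:classical}(2). Hence $(\xi\otimes\mathrm{id})\partial\zeta=0$ for all $\xi$.
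\end{proof}

\begin{prop}\label{prop:tetrad}
If $J$ is exceptional, then $\Phi(\zeta)$ has nonzero image in $J$ for some $\zeta\in R\otimes\Lambda^3V$.
\end{prop}
\begin{proof}
For $0\leq i\leq j\leq3$, let $P_{ij}$ be the map that inserts two letters $a$ into the words of $\sum_{\mathrm{alt}}xyz$, one after $i$ letters and one after $j$ letters. For example, $P_{02}=\sum_{\mathrm{alt}}axyaz$. Put
\[
A:=P_{01}-P_{23},\quad B:=P_{02}-P_{13},\quad C_0:=P_{00}-P_{33},\quad C_1:=P_{11}-P_{22}.
\]
Then $\St=C_0-C_1$ and
\[
8\Phi=\sum\nolimits_{\mathrm{alt}}[(ax+xa)(ay+ya),z]=A+B+C_1.
\]
The map $M:=C_0+C_1=\sum_{\mathrm{alt}}[a^2\circ x,[y,z]]=-4\sum_{\mathrm{alt}}D(y,z)(a^2\circ x)$ takes values in $F_5$. The image of $M(R\otimes\Lambda^3V)$ in $J$ lies in $J^6=0$.

Let $E_j$ be the map that inserts $a$ after $j$ letters into the words of $\St(a,x,y,z)$. Then
\begin{align*}
E_0&=P_{00}-P_{01}+P_{02}-P_{03},&E_4&=P_{03}-P_{13}+P_{23}-P_{33},\\
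E_1&=P_{00}-P_{11}+P_{12}-P_{13},&E_3&=P_{02}-P_{12}+P_{22}-P_{33}.
\end{align*}
It follows that
\[
8\Phi+2\St-M=A+B+C_0-2C_1=2(E_1+E_3)-(E_0+E_4).
\]
Every $E_j$ factors through $\partial$. So for $\zeta$ as in Lemma~\ref{lm:cycle}, the elements $\St(\zeta)$ and $-4\Phi(\zeta)$ have the same image in $J$.
\end{proof}

\subsection{The Betti number obstruction}

Let $K[V]$ be the ring of polynomial functions on $V$.

\begin{prop}\label{prop:betti}
If $J$ is exceptional, then $\Tor_3^{K[V]}(K[V]/(Q),K)$ is nonzero in degree $5$.
\end{prop}
\begin{proof}
Put $R':=(R\otimes V)\cap S^3V$. By Koszul homology, the space in question is dual to the homology of
\begin{equation}\label{eq:koszul}
R'\otimes\Lambda^2V\longrightarrow R\otimes\Lambda^3V\overset{\partial}{\longrightarrow}V\otimes\Lambda^4V,
\end{equation}
where the first map is the restriction of $a^3\otimes y\wedge z\mapsto a^2\otimes a\wedge y\wedge z$. We show that the cycle $\zeta$ from Lemma~\ref{lm:cycle} is not a boundary.

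The element $[k,a]\circ[y,z]$ is $*$-invariant. It is not a Jordan polynomial in $k,a,y,z$, because its antisymmetrization is a nonzero multiple of $\St$. So $\St(k,a,y,z)$ is the sum of a multiple of $[k,a]\circ[y,z]$ and a multilinear Jordan polynomial. Since $[a^2,a]=0$, only the Jordan polynomial contributes to the value of $\St$ on a boundary. There it is evaluated at elements $k\in R$, so its image in $J$ lies in $J^6=0$.
\end{proof}

\section{Dimension bounds for algebras with $J^6=0$}\label{sec:bounds}

We keep the notation of the previous section and assume that $J$ is exceptional. By Proposition~\ref{prop:tetrad}, there is a linear form on $J^5$ that is nonzero on the image of $\Phi(R\otimes\Lambda^3V)$. Let $G$ be the quotient of $\bigoplus_iJ^i/J^{i+1}$ by its kernel, and put $d_i:=\dim G_i$. Then $G_1=V$, $G_5=K$ and $d_1\geq3$. We identify $G_2^*$ with the space of quadrics $Q$ via $q(a)=q(a^2)$.

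For $c,c'\in G_2$ and $u\in V$, put
\[
\Omega(c,c',u):=D(c,c')u\in K.
\]
The map $\Phi$ now sends $a^2\otimes x\wedge y\wedge z$ to $\sum_{\mathrm{alt}}\Omega(ax,ay,z)$, and it is nonzero on $R\otimes\Lambda^3V$. In particular $\Omega\neq0$.

\subsection{Linear syzygies}

\begin{de}
Let $\Syz:=\{s\in Q\otimes V^*\mid s(a^2,a)=0\text{ for all }a\in V\}$ be the space of {\em linear syzygies} of $Q$. For $s\in S^2V^*\otimes V^*$ and $q\in S^2V^*$, write
\[
(s\wedge q)(c,c',u):=s(c,u)q(c')-s(c',u)q(c).
\]
For linear forms $l,l_1,l_2$, write $[l;l_1,l_2]:=ll_1\otimes l_2-ll_2\otimes l_1$.
\end{de}

\begin{lm}\label{lm:Omega}\phantom{x}
\begin{itemize}
\item[(1)] Write $D(c,u)v=\sum_is_i(c,u)\Theta_i(v)$ for $c\in G_2$ and $u,v\in V$, with as few terms as possible, where $\Theta_i\colon V\to G_4$. Then $s_i\in\Syz$, the quadrics $q_i(a):=2a\Theta_i(a)$ lie in $Q$, and $\Omega=\sum_is_i\wedge q_i$.
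\item[(2)] We have $\Omega(c,a^2,u)=2D(ca,a)u$ for all $a\in V$.
\end{itemize}
In particular, the spaces $\Syz$, $G_3$ and $VG_4$ are nonzero.
\end{lm}
\begin{proof}
We have $s_i\in\Syz$ because $D(a^2,a)=0$. The derivation property gives $D(c,u)a^2=\sum_is_i(c,u)q_i(a)$, so $q_i\in Q$. Now (1) follows from the identity $D(c,c')u=D(c,u)c'-D(c',u)c$. Part (2) is an instance of \eqref{eq:cyclic}.
\end{proof}

We say that $s\wedge q$ is {\em negligible} when the linear form $a^2\otimes x\wedge y\wedge z\mapsto\sum_{\mathrm{alt}}(s\wedge q)(ax,ay,z)$ vanishes on $R\otimes\Lambda^3V$. By assumption, $\Omega$ is not a sum of negligible terms.

\begin{lm}\label{lm:negligible}
Let $l,l_1,l_2,\theta$ be linear forms with $ll_1,\theta l_1\in Q$. If $\theta=l$ or $d_1=3$, then $[l;l_1,l_2]\wedge\theta l_1$ is negligible. In particular, if $q\in l\cdot\spann(l_1,l_2)\subseteq Q$, then $[l;l_1,l_2]\wedge q$ is negligible.
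\end{lm}
\begin{proof}
For $s=\sum_jp_j\otimes n_j$, the sum $\sum_{\mathrm{alt}}(s\wedge q)(ax,ay,z)$ is a constant times the value on $x,y,z$ of the differential form $dq\wedge\sum_jdp_j\wedge dn_j$ at the point $a$. It suffices to show that the coefficients of this form lie in $Q$. In our case the form is
\[
l_1\,d\theta\wedge dl\wedge(l_1dl_2-l_2dl_1)+2ll_1\,d\theta\wedge dl_1\wedge dl_2+\theta l_1\,dl_1\wedge dl\wedge dl_2.
\]
The first term vanishes if $\theta=l$. If $d_1=3$, contract $d\theta\wedge dl\wedge dl_1\wedge dl_2=0$ with the Euler vector field. This shows that the first term equals $ll_1\,d\theta\wedge dl_1\wedge dl_2-\theta l_1\,dl\wedge dl_1\wedge dl_2$. The last claim follows after a change of basis in $\spann(l_1,l_2)$.
\end{proof}

\subsection{The component of degree two}

\begin{prop}\label{prop:d2}
We have $d_2\geq3$. If $d_2=3$, then $Q$ has a basis $ll_1,ll_2,q$ such that $\Syz$ is spanned by $s:=[l;l_1,l_2]$ and $\Omega=s\wedge q$. Moreover, $l\nmid q$ and $q\notin(l_1,l_2)$.
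\end{prop}
\begin{proof}
If $d_2\leq2$, then $K[V]/(Q)$ has projective dimension $\leq2$, which contradicts Proposition~\ref{prop:betti}. So let $d_2=3$. If all quadrics in $Q$ have a common factor, then the resolution of $(Q)$ is linear and $\Tor_3$ lives in degree $4$. So they have no common factor.

Suppose that $\dim\Syz\geq2$. Two non-proportional linear syzygies are independent over $K[V]$, since there is no constant syzygy. The $2\times2$ minors of the matrix they form therefore span $Q$. By the Hilbert--Burch theorem \cite[\S20.4]{E}, the projective dimension is then $2$, a contradiction.

So $\Syz$ is spanned by one element $s=\sum_{j=1}^\rho p_j\otimes n_j$, where the $p_j$ and the $n_j$ are linearly independent. Clearly $\rho\geq2$. If $\rho=3$, exactness of the Koszul complex gives $(p_j)=(n_j)\times(n_j')$ for some linear forms $n'_j$, and $\sum_jp_j\otimes n'_j$ is a second syzygy. Hence $\rho=2$ and $s=[l;l_1,l_2]$. By Lemmas~\ref{lm:Omega} and~\ref{lm:negligible}, we have $\Omega=s\wedge q$ for some $q\in Q$ outside $\spann(ll_1,ll_2)$. If $l\mid q$ or $q\in(l_1,l_2)$, there is again a second linear syzygy.
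\end{proof}

When $d_2=3$, we write $c_1,c_2,c_3$ for the basis of $G_2$ dual to $ll_1,ll_2,q$.

\subsection{The component of degree three}

\begin{prop}\label{prop:d3}
We have $d_3\geq2$. If $d_2=3$, then $d_3\geq3$.
\end{prop}
\begin{proof}
Suppose that $G_3=Km$. Write $cv=f(c,v)m$, $q(c):=cm$ and $e(v,u):=D(m,v)u$. Then $\Omega=-f\wedge q$. By Lemma~\ref{lm:Omega}(2) and the skew-symmetry of $\Omega$, we have
\[
\tfrac12\Omega(a^2,b^2,u)=f(a^2,b)e(b,u)=-f(b^2,a)e(a,u).
\]
Choose $u_0$ with $l:=e(-,u_0)\neq0$. Then $f(a^2,b)=l(a)\omega(a,b)$ for a nonzero skew-symmetric form $\omega$. Substituting this back, we see that $e(-,u)$ is a multiple of $l$ for every $u$. Hence $\Omega(-,-,u)=0$ for all $u$ in some hyperplane. For these $u$, the quadric $f(-,u)=l\,\omega(-,u)$ is a multiple of $q$. So $\omega$ has rank $2$, and one of these quadrics is nonzero. Thus $f=[l;l_1,l_2]$ and $q\in l\cdot\spann(l_1,l_2)\subseteq Q$. Now $\Omega$ is negligible by Lemma~\ref{lm:negligible}, a contradiction.

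Next suppose that $d_2=3$ and $d_3=2$. Choose $u_1,u_2\in V$ with $s(-,u_j)=ll_j$. The matrix $(\Omega(c_i,a^2,u_j))_{ij}$ of quadrics in $a$ equals
\[
\begin{pmatrix}q&0\\0&q\\-ll_1&-ll_2\end{pmatrix}.
\]
By Lemma~\ref{lm:Omega}(2), it factors as $\binom{X}{\varphi}Y$, where $X,Y$ are $2\times2$ matrices and $\varphi$ is a row, all with linear entries. From $XY=q{\bf1}_2$ we get $YX=q{\bf1}_2$, and hence $q\varphi=-l\,(l_1,l_2)X$. Since $l\nmid q$, the row $\varphi$ is $l$ times a nonzero constant row. So $q\in(l_1,l_2)$, which contradicts Proposition~\ref{prop:d2}.
\end{proof}

\subsection{The case where $G_4$ is a line}

\begin{prop}\label{prop:d4}
Suppose that $d_1=3$ and $d_4=1$. Then $d_3\geq3$. If also $d_2=3$, then $d_3\geq4$.
\end{prop}
\begin{proof}
Assume that $d_3\leq2$ or $d_2=d_3=3$. Identify $G_4$ with $K$. Then the product $V\times G_4\to K$ is a linear form $\xi\neq0$, and the product $G_2\times G_2\to G_4$ is a symmetric bilinear form $\gamma$. In Lemma~\ref{lm:Omega}(1), the $\Theta_i$ are independent linear forms $\theta_i$, and $q_i=2\xi\theta_i$. For $c'\in G_2$ and $w\in V$, define linear forms on $G_2\otimes V$ by
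\begin{align*}
N_{c'}(c,v)&:=(cv)c'=\gamma(c,c')\xi(v)+\sum\nolimits_is_i(c',v)q_i(c),\\
A_w(c,v)&:=(cv)w=\gamma(c,vw)-\sum\nolimits_is_i(c,w)\theta_i(v).
\end{align*}
They factor through $G_3$, so together they span a space of dimension $\leq d_3$. Let $x_0,x_1,x_2$ be a basis of $V$ with dual basis $\xi,\xi_1,\xi_2$, and put $W:=\ker\xi$.

\smallskip
{\em Reduction to one term.} For $s\in\Syz$, put $s^j:=s(-,x_j)\in Q$. Since $\xi s^0+\xi_1s^1+\xi_2s^2=0$, we have
\[
s^1\equiv\xi_2\mu,\qquad s^2\equiv-\xi_1\mu\pmod{\xi}
\]
for a unique $\mu=\mu(s)\in\spann(\xi_1,\xi_2)$. If $\mu(s)=0$, then $s^1=\xi\alpha_1$ and $s^2=\xi\alpha_2$, and so $s=[\alpha_1;\xi,\xi_1]+[\alpha_2;\xi,\xi_2]$. In this case $s\wedge q_i$ is negligible by Lemma~\ref{lm:negligible}. So we may assume that $\mu(s_1)\neq0$. Then $s_1^1,s_1^2$ are linearly independent modulo $\xi$.

We claim that there is only one index $i$. For $d_2=3$, this follows from Proposition~\ref{prop:d2}. Let $d_3\leq2$. The restrictions of the $N_{c'}$ to $G_2\otimes W$ span a space of the same dimension as the span of all $s_i^1,s_i^2$. So all $s_i^1,s_i^2$ lie in $\spann(s_1^1,s_1^2)$. Reducing modulo $\xi$, we find that $\mu(s_i)=\kappa\mu(s_1)$ for a scalar $\kappa$, and then that $s_i=\kappa s_1$. This proves the claim.

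We drop the index and put $C:=\ker q\subseteq G_2$. Since $\xi\mid q$, the forms $s^1,s^2$ are linearly independent on $C$. The restrictions of the $N_{c'}$ to $G_2\otimes W$ span the plane $q\otimes W^*$, and so they vanish on $C\otimes W$.

\smallskip
{\em Case 1: every $A_w$ vanishes on $C\otimes W$.} Then $\gamma(c,vw)=s(c,w)\theta(v)$ for $c\in C$, $v\in W$ and $w\in V$. Symmetry in $v,w\in W$ gives $\theta(x_1)s^2=\theta(x_2)s^1$ on $C$. So $\theta$ is a multiple of $\xi$. Hence $C=WV$ and $\gamma(C,C)=0$. The forms $N_{c'}$ with $c'\in C$ now vanish on $C\otimes V$ and span a plane. The forms $A_{x_1},A_{x_2}$ are independent on $C\otimes V$, because $A_{x_j}(c,x_0)=-\theta(x_0)s^j(c)$. Thus $d_3\geq4$, a contradiction.

\smallskip
{\em Case 2: some $A_w$ is nonzero on $C\otimes W$.} Then the restrictions of the $N_{c'}$ and the $A_w$ to $G_2\otimes W$ span a space of dimension $\geq3$. So $d_2=d_3=3$, and restriction to $G_2\otimes W$ is injective on $G_3^*$. We use Proposition~\ref{prop:d2}, so that $C=\spann(c_1,c_2)$. The form $N_{c_3}=\gamma(-,c_3)\otimes\xi$ vanishes on $G_2\otimes W$, and hence $\gamma(-,c_3)=0$. So every $A_w$ vanishes on $c_3\otimes V$, while no nonzero element of $q\otimes W^*$ vanishes on $c_3\otimes W$. Therefore the $A_w$ span at most a line.

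Let $w_0\neq0$ be a common zero of $l_1,l_2$. Then $\theta(w_0)\neq0$, since $q\notin(l_1,l_2)$. Put $\bar v:=l_1(v)c_1+l_2(v)c_2$. For $c\in C$, we have
\[
A_{w_0}(c,v)=\tfrac12l(w_0)\gamma(c,\bar v),\qquad A_w(c,w_0)=\tfrac12l(w_0)\gamma(c,\bar w)-\theta(w_0)s(c,w).
\]
Here $s(c,w)$ is a nondegenerate skew-symmetric form in $c$ and $\bar w$. If $l(w_0)\gamma=0$, the second formula gives two independent forms $A_w$. Otherwise $A_{w_0}$ is nonzero and vanishes on $C\otimes w_0$, while some $A_w$ does not vanish there. In both cases the $A_w$ span at least a plane. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Combine Propositions~\ref{prop:isJordan} and~\ref{prop:isExceptional}. We have $\Es^6=0$ by the grading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index6}]
Suppose that $J$ is exceptional with $J^6=0$ and $\dim J\leq11$. Then $d_1+d_2+d_3+d_4\leq10$. We have $d_1\geq3$ and $d_4\geq1$. By Propositions~\ref{prop:d2} and~\ref{prop:d3}, the tuple $(d_1,d_2,d_3,d_4)$ is $(3,3,3,1)$ or $(3,4,2,1)$. Proposition~\ref{prop:d4} excludes both.
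\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Let $J$ be an exceptional algebra of minimal dimension and suppose that $\dim J\leq7$. By Propositions~\ref{prop:basic} and~\ref{prop:nonbasic}, the algebra $J$ is nilpotent. It needs at least three generators by Theorem~\ref{thm:classical}(1), so $\dim J^2\leq4$. Lemma~\ref{lm:graded}(4), applied to $\bigoplus_iJ^i/J^{i+1}$, gives $J^6=0$. This contradicts Theorem~\ref{thm:index6}.
\end{proof}

\begin{cor}\label{cor:applications}\phantom{x}
\begin{itemize}
\item[(1)] In $\Es$ we have $xy=0$ and $U_xU_y\neq U_yU_x$.
\item[(2)] The special algebras do not form a closed subset of the variety of Jordan algebras of dimension $13$.
\end{itemize}
\end{cor}
\begin{proof}
(1) We have $U_xU_yz=0$ and $U_yU_xz=4s$.

(2) For $\varepsilon\in K$, adjoin to $\Es$ an element $k$ that annihilates everything, and put $xy=\varepsilon k$. This does not affect the Jordan identity. For $\varepsilon=0$ the algebra is exceptional. For $\varepsilon\neq0$, we have $R=\spann(z^2,xz)$ and $z^3,xz^2\in R'$. So the first map in \eqref{eq:koszul} is surjective, and the algebra is special by Proposition~\ref{prop:betti}.
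\end{proof}

The algebras of dimension $8,\ldots,11$ with $J^6\neq0$ are not covered by our results. We expect that they are special as well.

\begin{conj}
In characteristic $0$, we have $d=12$.
\end{conj}

\appendix

\section{Small Jordan algebras that are not nilpotent}\label{sec:idempotents}

Let $J$ be a finite-dimensional Jordan algebra with radical $N$, and let $\widehat J$ be obtained by adjoining a new unit. We have $J=S\oplus N$ for a semisimple subalgebra $S$. Orthogonal idempotents $e_0,\ldots,e_r$ with sum $1$ give a Peirce decomposition with components $J_{ij}$. We write $a_i$ for the component of $a$ in $J_{ii}$. For $a,a'\in J_{11}$, $b\in J_{22}$, $u,v\in J_{12}$ and $p\in J_{13}$, we have the Peirce identities \cite[Ch.~III]{J}
\[
\begin{array}{llll}
\text{(P1)}&a(uv)=((au)v+(av)u)_1,\qquad&\text{(P2)}&((au)v)_2=((av)u)_2,\\
\text{(P3)}&(uv)p=u(vp)+v(up),&\text{(P4)}&(u^2)_1u=(u^2)_2u,\\
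\text{(P5)}&(aa')u=a(a'u)+a'(au),&\text{(P6)}&a(bu)=b(au),
\end{array}
\]
and likewise for other indices.

\subsection{The case $S=K^r$}

Let $e_1,\ldots,e_r$ be the primitive idempotents of $S$ and put $e_0:=1-e_1-\ldots-e_r$. Let $N^{(m)}$ be the span of the monomials in $\widehat J$ with at least $m$ factors from $N$. The operators $L_n$ with $n\in N$ generate a nilpotent ideal of the multiplication algebra \cite[Ch.~V]{J}, so $N^{(m)}=0$ for large $m$. Choose a basis of a complement $V$ of $N^{(2)}$ in $N$ such that each basis element lies in one Peirce space. We call these elements {\em letters}.

Let $F$ be the free unital Jordan algebra on the $e_i$ and the letters, subject to the relations saying that the $e_i$ are orthogonal idempotents with sum $1$ and that each letter lies in its Peirce space. It is graded by the number of letters, and $\widehat J=F/I$ with $I\subseteq F_{\geq2}$. Let $T$ be the path algebra of the quiver with vertices $0,\ldots,r$ that has a loop at $i$ for each letter in $J_{ii}$, and two opposite arrows between $i$ and $j$ for each letter in $J_{ij}$. Let $*$ reverse paths. We get a morphism $\iota\colon F\to T^+$ that sends each letter to its loop or to the sum of its two arrows.

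\begin{de}
A set of letters is {\em thin} if it has at most two elements in each $J_{ii}$ and at most one element in each $J_{ij}$ with $i\neq j$.
\end{de}

Modulo elements of high degree, the $e_i$ and a thin set generate the same unital algebra as two elements $x,y$. Indeed, let $x$ be the sum of $\sum_iie_i$ and of at most one letter from each $J_{ii}$, and let $y$ be the sum of the remaining letters. Then the $e_i$ are polynomials in $x$, and the letters are Peirce components of $x-\sum_iie_i$ and $y$.

\begin{lm}\label{lm:injective}
The map $\iota$ is injective in degrees $\leq3$ and on the subalgebra generated by the $e_i$ and any thin set.
\end{lm}
\begin{proof}
Every truncation of the subalgebra is special by Theorem~\ref{thm:classical}(1), and its embeddings into associative algebras factor through $T$. This gives the second claim. For the first, it remains by polarization to treat the multilinear components in two or three letters that do not form a thin set. Let $u,v\in J_{12}$.
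\begin{itemize}
\item The component in $u,v$ is spanned by $(uv)_1,(uv)_2$.
\item For $a,b,c\in J_{11}$, it is spanned by $(ab)c,(bc)a,(ca)b$.
\item For $u,v$ and $a\in J_{11}$, it is spanned by $((au)v)_1,((av)u)_1,((au)v)_2$, by (P1) and (P2).
\item For $u,v$ and $p\in J_{13}$, it is spanned by $u(vp),v(up)$, by (P3).
\end{itemize}
In these cases the images in $T$ are linearly independent. For $u,v,w\in J_{12}$, the component is spanned by six monomials of the form $(uv)_iw$. They satisfy one relation by (P4), and their images span a space of dimension $5$. Up to renumbering, all other components are zero.
\end{proof}

\begin{lm}\label{lm:thin}
Suppose that there is a thin set such that every monomial of degree $\geq4$ involving a letter outside this set is zero in $J$. Then $J$ is special.
\end{lm}
\begin{proof}
Let $\lambda\in\widehat J^*$. By Lemma~\ref{lm:injective}, it lifts to a $*$-invariant form $\tilde\lambda$ on $T$ that vanishes on all long paths, and on the paths of length $\geq4$ involving a letter outside the thin set. Let $k\in I$ and let $w,w'$ be paths. If they have total length $\geq2$ and involve such a letter, then $\tilde\lambda(wkw')=0$. Otherwise their letters form a thin set. Modulo long paths, they are then associative polynomials in two elements $x,y$ as above. By Theorem~\ref{thm:classical}(2), the element $wkw'+(wkw')^*$ lies in $\iota(I)$ modulo long paths. So again $\tilde\lambda(wkw')=0$, and Lemma~\ref{lm:lift} applies.
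\end{proof}

\begin{prop}\label{prop:basic}
If $S=K^r$ with $r\geq1$ and $\dim J\leq7$, then $J$ is special.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:thin}, we may assume that $N^{(4)}\neq0$ and that the set of all letters is not thin. Put $G_i:=N^{(i)}/N^{(i+1)}$ and $d_i:=\dim G_i$. The space $G_n$ is spanned by the Peirce components of $VG_{n-1}+G_2G_{n-2}$. So $d_4+d_5\geq1$. Also $\dim N\leq6$.

\smallskip
{\em Case 1: there are at least three letters.} Then $\dim N^{(2)}\leq3$. Suppose first that $G_3=0$. Then $G_2G_2\neq0$ and $d_2\leq2$. By Lemma~\ref{lm:graded}(2), we have $G_2\neq VV$. So $VV$ is spanned by a square $a^2$ with two nonzero Peirce components, which are diagonal and span $G_2$. But $a^2a^2=a\cdot a^3=0$ then gives $G_2G_2=0$, a contradiction.

Hence $d_2=d_3=d_4+d_5=1$, and $\bigoplus_{i\geq1}G_i$ is generated by $V$. By Lemma~\ref{lm:graded}(1) and (3), we have $G_2=Kt$ with $t^2\neq0$, we have $N^{(5)}=0$, and $\beta$ has rank $\leq d_3=1$. So $ab=\xi(a)\xi(b)t$ for a linear form $\xi$, and every monomial of degree $4$ with a factor in $\ker\xi$ is zero. Let $a$ be a letter with $\xi(a)\neq0$. If $a$ were off-diagonal, then one of the two components of $a^2$ in $G_2$ would vanish, and (P4) would give $t^2=0$. So all such letters lie in the space $J_{ii}$ that contains $t$. After a change of basis there is only one of them, and Lemma~\ref{lm:thin} applies.

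\smallskip
{\em Case 2: there are two letters, both in $J_{12}$, say.} Then $\dim N^{(2)}\leq4$. The odd components $G_i$ lie in $J_{12}$ and the even ones in $J_{11}+J_{22}$. By (P1), the space $G_4$ is spanned by the components of $VG_3$, so $G_3\neq0$. If $d_2=1$, then (P4) gives $a^2a=0$ in $G_3$ for all $a\in V$, and so $G_3=0$. Hence $d_2=2$ and $d_3=d_4+d_5=1$. Write $G_3=Km$ and $cu=f(c,u)m$ for $c\in G_2$ and $u\in V$.

Suppose that $G_4=0$, so that $G_2m\neq0$. Linearizing (P4) gives $(a^2)_1m=(a^2)_2m$. So $cm\neq0$ for general $c$ in either Peirce component of $G_2$. By (P5), such $c$ satisfy $f(c,u)\,cm=0$. Thus $f=0$, a contradiction.

So $N^{(4)}=K\sigma$ with $\sigma\in J_{11}$, say, and $N^{(5)}=0$. Define $\xi\in V^*$ by $(mv)_1=\xi(v)\sigma$. By (P1), the expression $f((a^2)_1,b)\xi(b)$ is symmetric in $a,b\in V$. Hence $f((a^2)_1,b)=\xi(a)\omega(a,b)$ for a symmetric bilinear form $\omega$. By (P2), the form $f((a^2)_2,-)$ is a multiple of $\xi$, and (P4) gives $f((a^2)_2,b)=\omega(a,a)\xi(b)$. Let $\mu$ be the form on paths of length $4$ that is zero on the paths starting at $2$, and that sends the path starting at $1$ with letters $a,b,c,e$ to $2\xi(a)\omega(b,c)\xi(e)$. Then $\mu$ is $*$-invariant, and the formulas for $f$ show that each $g\in F_4$ has image $\mu(\iota g)\sigma$ in $J$.

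Given $\lambda\in\widehat J^*$, define $\tilde\lambda$ by Lemma~\ref{lm:injective} in degrees $\leq3$, as $\lambda(\sigma)\mu$ in degree $4$, and as zero in higher degrees. We check that $\tilde\lambda(wkw')=0$ for $k\in I$ in a Peirce space. If $w,w'$ have total length $\leq1$, the argument of Lemma~\ref{lm:thin} applies. Otherwise $wkw'$ has degree $\geq5$, unless $k$ is diagonal and the total length is $2$. In that case $wkw'+(wkw')^*$ is a multiple of some $\iota(((ku)v)_i)$ with $u,v\in V$, which lies in $\iota(I)$. So $J$ is special by Lemma~\ref{lm:lift}.
\end{proof}

\subsection{The case where $S$ is not associative}

\begin{prop}\label{prop:nonbasic}
Let $J$ be an exceptional algebra of minimal dimension. If $\dim J\leq7$, then $S=K^r$ for some $r\geq0$.
\end{prop}
\begin{proof}
Two nonzero ideals of $J$ cannot have zero intersection, since the quotients by them are special. Suppose that $S$ has a simple summand $S_1\neq K$. Then $S_1$ is the algebra of symmetric $3\times3$ matrices or the algebra of a nondegenerate symmetric bilinear form. In the first case, automorphisms permute the three diagonal idempotents. Counting the dimensions of the Peirce spaces shows that $J=S_1\oplus J_{00}$ is a direct sum of ideals, which is impossible.

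In the second case, write the unit of $S_1$ as $e_1+e_2$ and put $e_0:=1-e_1-e_2$. Choose $t\in S_1\cap J_{12}$ with $t^2=e_1+e_2$. The involutive automorphism $\tau:=U_{t+e_0}$ exchanges $e_1$ and $e_2$. For $a\in J_{11}$, we have $t(at)=(a+\tau a)/2$ and $(\tau a)t=at$. Put $h:=\dim J_{11}$ and $m:=\dim J_{01}$. Then $\dim J_{12}\geq h$, so $3h+2m\leq7$. Put $J':=J_{11}+J_{12}+J_{22}$ and $M:=J_{01}+J_{02}\subseteq N$, and let $J_{00}$ denote the Peirce space in $J$. If $h=1$, then $J'$ is the algebra of a symmetric bilinear form by (P4), and so it is special.

\smallskip
{\em Case 1: $m=0$.} Then $J=J'$, and so $h=2$. Write $J_{11}=Ke_1\oplus Kn$ with $n^2=0$, and put $n':=\tau n$. The space $N':=\spann(n,n',nt)$ has zero square by (P5) and (P1). The elements $e_1+n$ and $t$ generate a subalgebra containing $e_1,e_2,t$ and $N'$. By Theorem~\ref{thm:classical}(1), we therefore have $\dim J=7$.

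By (P4), the elements of $J_{12}$ fixed by $\tau$ form the space $J_{11}t$. So there is a nonzero $s\in J_{12}$ with $\tau s=-s$, and then $st=0$. We may assume that either $s\in S_1$ with $s^2=e_1+e_2$, or $s\in N$. Since $L_n$ is nilpotent and $N$ is an ideal, we have $ns=\varphi\,nt$ for a scalar $\varphi$. Applying $\tau$, (P1) and (P2), we get
\[
n's=-\varphi\,nt,\qquad(nt)s=\tfrac12\varphi(n'-n).
\]
If $s\in S_1$, then $U_sn\in J_{22}$ forces $\varphi^2=-1$. This determines $J$ up to the sign of $s$. So $J$ is isomorphic to the special algebra of matrices $\left(\begin{smallmatrix}X&Y\\0&X^\top\end{smallmatrix}\right)$ with $2\times2$ blocks and $Y=Y^\top$. If $s\in N$, then $L_s$ is nilpotent, so $\varphi=0$. Moreover $s^2$ is a multiple of $n+n'$. It is nonzero, since otherwise $Ks$ and $N'$ are ideals. So $J$ is isomorphic to the special algebra of Hermitian $2\times2$ matrices over $K[\epsilon]/(\epsilon^3)$ with $\bar\epsilon=-\epsilon$.

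\smallskip
{\em Case 2: $m\geq1$.} Then $h=1$. By (P5) and (P6), applied to the idempotents $e_1+e_2$ and $e_0$, the map $a\mapsto2L_a$ is a morphism $J'\to\End(M)^+$ whose image commutes with the action of $J_{00}$. If $m=2$, then $J=S_1\oplus M$ and $M^2=0$. So $J$ embeds into the block upper triangular matrices in $\End(M\oplus K)$.

Let $m=1$ and $J_{01}=Ku$. We have $(u^2)_1\in N\cap J_{11}=0$, so $u(ut)=0$ by (P3). Using $\tau$, we see that $M^2\subseteq J_{00}$. Hence $M+J_{00}$ is an ideal. An element of $N\cap J'$ acts on the plane $M$ by a nilpotent matrix that anticommutes with the actions of $e_1-e_2$ and $t$. Such a matrix is zero. So $N\cap J'$ is an ideal as well, and hence $J'=S_1$.

If $\dim S_1=3$, then $J_{00}$ is spanned by two elements $a,b$. For general scalars $\alpha_1,\alpha_2$, the elements $\alpha_1e_1+\alpha_2e_2+a$ and $t+u+b$ generate $\widehat J$ together with $1$. This contradicts Theorem~\ref{thm:classical}(1). Otherwise $S_1$ acts as all of $\End(M)$, and $\dim J_{00}\leq1$. By (P2), every element of $\End(M)$ is self-adjoint for the product $M\times M\to J_{00}$, so $M^2=0$. The algebra $J_{00}$ acts on $M$ by scalars, and it acts faithfully because the kernel is an ideal. So $J$ again embeds into the block upper triangular matrices in $\End(M\oplus K)$. In every case $J$ is special, which is a contradiction.
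\end{proof}

\end{document}
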